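\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\sA{{\mathsf A}}
\newcommand\sD{{\mathsf D}}
\newcommand\sE{{\mathsf E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Feasible resolution via Milnor numbers]{Feasible resolution of terminal threefold singularities via Milnor numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~A.~Chen's theorem that a terminal threefold singularity is resolved by weighted blowups of points, each of which is a divisorial contraction with minimal discrepancy. The induction is on the Milnor number of the index one cover, divided by the index.
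\end{abstract}

\maketitle

\section{Introduction}

Three dimensional terminal singularities were classified by Reid and Mori (cf.\ \cite{Re83,Mo,YPG}). They are the singularities allowed in the minimal model program, and one would like to remove them by steps of that program, taken backwards. For a quotient point this is achieved by repeated Kawamata blowups (cf.\ \cite{Ka}). Hayakawa \cite{Ha1,Ha2} proved that any point of index $r>1$ can be replaced by Gorenstein points through weighted blowups of minimal discrepancy. Markushevich \cite{Ma} showed that a singular Gorenstein terminal point has minimal discrepancy $1$. J.~A.~Chen \cite{Ch} then introduced the following notion and proved the theorem below. It underlies, for example, the study of minimal resolutions of threefolds in \cite{HKC}.

\begin{defn}
A \emph{feasible resolution} of a terminal threefold singularity $P\in X$ is a sequence
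$$X_n\to\dots\to X_1\to X_0=X$$
in which $X_n$ is smooth and each $X_{i+1}\to X_i$ is a divisorial contraction to a point $P_i$ with discrepancy $1/r_i$, where $r_i\ge1$ is the index of $P_i$.
\end{defn}

We work over $\bC$. As usual for germs, a divisorial contraction $Y\to X$ is a projective birational morphism such that $Y$ is terminal, the exceptional locus is a prime divisor, and $-K_Y$ is relatively ample.

\begin{thm}[Main Theorem]
Every three dimensional terminal singularity has a feasible resolution, all of whose steps are weighted blowups.
\end{thm}

The aim of this note is a simpler proof. One must find a suitable blowup of each singular point, and one must show that the process stops. In \cite{Ch} the two tasks are carried out together. The singularities are arranged in nine levels, each level is divided into cases, and in each case the new singular points are placed at a lower level or lower in an auxiliary induction.

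We separate the two tasks. Let $\nu(P)=\mu/r$, where $r$ is the index of $P$ and $\mu$ is the Milnor number of its index one cover. Proposition \ref{drop} compares $\nu$ before and after a weighted blowup by means of a polar curve. Outside the elementary case of $cA$ and $cA/r$ points, this one inequality replaces all the auxiliary inductions. We then need to know very little about the new singular points, and only three classes remain, each treated for all its indices at once. In the hardest class, which contains the $cE$ points, we take a weight of maximal degree and show that any failure of the blowup would allow a larger one. The types $cE_6$, $cE_7$ and $cE_8$ are never distinguished.

We use the classification of terminal singularities, the existence of a Du Val anticanonical section, inversion of adjunction, and textbook singularity theory. No result of \cite{Ch,Ha1,Ha2} is assumed, but several ideas come from there. Lemma \ref{crit} is a version of the criterion in \cite[\S2]{Ch}. The weights in Sections 3 and 4 are of the kinds used by Hayakawa and Chen, and Section 3 recasts \cite[\S3]{Ch}. The preference for large weights is already visible in the order of the cases in \cite[\S6]{Ch}, which draws on Hayakawa's work on $cE$ points. Our way of raising weights is modelled on Tate's algorithm \cite{Ta}. The polar curve method is due to L\^e and Teissier (cf.\ \cite{Te}), and the cycles in Lemma \ref{polar} are of the kind studied by Massey \cite{Mas}. For other comparisons of Milnor numbers under blowup, see \cite{Me,EO}.

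\section{Preliminaries}

\subsection{terminal singularities}
All germs are analytic. We write $m\in\varphi$ if the monomial $m$ occurs in the series $\varphi$. An \emph{elephant} of $P\in X$ is a prime divisor $S\ni P$ with at worst Du Val singularities such that $K_X+S$ is Cartier.

\begin{thm}[{\cite{Re83,Mo}, \cite[\S\S3, 6]{YPG}}]\label{class}
Isolated $cDV$ points are terminal. Conversely, let $P\in X$ be a singular terminal point of index $r$. Then $P$ has an elephant, and $X=(\varphi=0)\subset\bC^4/\bZ_r$ for a semi-invariant $\varphi(x,y,z,u)$. The index one cover $(\varphi=0)\subset\bC^4$ is smooth or an isolated $cDV$ point, and $\bZ_r$ acts freely on it outside the origin. In suitable coordinates one of the following holds.

\smallskip\noindent{\bf Class $\sA$.}
\begin{itemize}
\item $cA$, $cA/r$ and quotient points: $\varphi=xy+f(z,u^r)$, with action $\frac1r(\alpha,-\alpha,0,1)$, where $0<\alpha\le r$ and $(\alpha,r)=1$. If the cover is smooth, one can take $f=z$.
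\end{itemize}
{\bf Class $\sD$.}
\begin{itemize}
\item $cAx/2$: $\varphi=x^2+y^2+f(z,u)$, with action $\frac12(0,1,1,1)$ and $\ord f\ge4$.
\item $cAx/4$: $\varphi=x^2+y^2+f(z,u)$, with action $\frac14(1,3,2,1)$ and $\ord f\ge2$.
\item $cD$, $cD/2$: $\varphi=x^2+g(y,z,u)$, with action $\frac1r(1,1,0,1)$, $r=1,2$. Here $\ord g=3$ and the cubic part of $g$ is not a cube.
\end{itemize}
{\bf Class $\sE$.} Here $\varphi=x^2+y^3+yg(z,u)+h(z,u)$, with action $\frac1r(3,2,1,1)$.
\begin{itemize}
\item $cE$: $r=1$, $\ord g\ge3$, $\ord h\ge4$, and either $\ord g=3$ or $\ord h\le5$.
\item $cE/2$, $cD/3$: $r=2,3$, $\ord g\ge4$ and $\ord h=6-r$.
\end{itemize}
\end{thm}

We shall also use other coordinates with the same characters. In every case the form $\Omega=\Res(dx\,dy\,dz\,du/\varphi)$ has the same character as $u$. Hence an elephant is cut out on the cover by a function of this character.

Call a $cAx/4$ point \emph{special} if $u^2\in f$. The list shows:
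\begin{itemize}
\item[(Q)] If $P$ is neither of class $\sA$ nor special, then the quadratic part of $\varphi$ either has rank one, or has rank two and no semi-invariant linear factor.
\end{itemize}

We recall the standard tests for a double point $\psi(x_1,\dots,x_4)=0$. They follow from the recognition of Du Val points (cf.\ \cite[\S4.2]{KM}, \cite{Ma}).
\begin{itemize}
\item[(T1)] If the quadratic part has rank at least two, the point is $cA$.
\item[(T2)] If the quadratic part is $\ell^2$ and the restriction of the cubic part to $\ell=0$ is neither zero nor a cube, the point is $cD$.
\item[(T3)] If $\psi=x_1^2+x_2^3+R(x_2,x_3,x_4)$ with $\ord R\ge4$, and some monomial of $R$ has weight at most $5$ for the weights $(3,2,1,1)$, the point is $cE$.
\end{itemize}
Also, the equation of a Du Val surface singularity contains, in any coordinates, a monomial of weight at most $5$ for the weights $(3,2,1)$ (cf.\ \cite[\S4]{YPG}).

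\subsection{weighted blowups}
A \emph{weight} is a vector $w=(a,b,c,\frac1r)$ with positive entries, congruent modulo $\bZ^4$ to the vector defining the action. Its \emph{degree} is
$$d=a+b+c-1.$$
We write $w(\varphi)$ for the least weight of a monomial of $\varphi$. All monomials of $\varphi$ have weight in $d+\bZ$. We call $w$ \emph{admissible} if $w(\varphi)\ge d$, and we then put
$$\Phi=s^{-d}\varphi(s^ax,s^by,s^cz,s^{1/r}u)=\varphi_0+s\varphi_1+s^2\varphi_2+\cdots,$$
where $\varphi_k$ is the part of $\varphi$ of weight $d+k$.

Let $v\in\bZ_{\ge0}^3$ and $|v|=v_1+v_2+v_3$. Suppose that $\Phi$ has weight at least $|v|$ when $x,y,z,u,s$ are given the weights $v_1,v_2,v_3,0,1$. Then $w+(v,0)$ is admissible of degree $d+|v|$, and we say that $w$ can be \emph{raised by} $v$. For instance, if $x$ divides $\varphi_0$, then $w$ can be raised by $(1,0,0)$.

Assume now that $\varphi_0$ is irreducible. It is not a multiple of $u$, since $u\notin\varphi$. Let $\bC^*$ act on $(x,y,z,u,s)$ with weights $(ra,rb,rc,1,-r)$. The weighted blowup of $X$ is
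$$\pi\colon Y=\{\Phi=0,\ (x,y,z,u)\ne0\}/\bC^*\longrightarrow X,$$
with exceptional divisor $E=(s=0)$. The divisor $-E$ is $\bQ$-Cartier and $\pi$-ample.

Let $Q\in E$, and let $\xi\in\{x,y,z,u\}$ be nonzero at $Q$. Choose a representative of $Q$ with $\xi=1$. The germ $\psi$ of $\Phi|_{\xi=1}$ at this point is called the \emph{slice} at $Q$. Near $Q$ we have $Y=(\psi=0)/H$, where $H$ is the stabilizer. The order of $H$ divides $rw(\xi)$.

Stabilizers are trivial outside $u=s=0$, so $H$ acts freely in codimension one. It acts on the residue form of $\psi$ by the character $r(a+b+c)+1-r-rd=1$, which is faithful. Thus $(\psi=0)$ is the index one cover of $Q$, and $Q$ has index $|H|$.

\begin{lem}\label{crit}
Let $w$ be admissible with $\varphi_0$ irreducible. Let $S$ be an elephant, with proper transform $S_Y$. Then $Y$ is normal, $E$ is prime, and
$$K_Y=\pi^*K_X+\tfrac1rE,\qquad K_Y+S_Y=\pi^*(K_X+S).$$
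If the slice at each point of $E\setminus S_Y$ is smooth or isolated $cDV$, then $Y$ is terminal.
\end{lem}

\begin{proof}
Since $\varphi_0$ is irreducible, $E$ is prime and the hypersurface $\Phi=0$ is smooth in codimension one. Hence $Y$ is normal. On the chart $u=1$, the form $\Omega/u$ pulls back to $\frac1r\Res(dx\,dy\,dz\,ds/\psi)$ and $u$ pulls back to $s^{1/r}$. This gives the first formula.

By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(X,S)$ is plt. As $K_X+S$ is Cartier, every exceptional divisor has discrepancy at least $0$ for this pair. Let $\eta$ define $S$. Then $\tilde\eta=s^{-1/r}\eta(s^ax,s^by,s^cz,s^{1/r}u)$ is holomorphic. It does not vanish along $E$, because $a(E;X,S)\ge0$. So $S_Y=(\tilde\eta=0)$ and the second formula holds.

An exceptional divisor $F$ over $Y$ with centre in $S_Y$ satisfies
$$a(F;Y)=a(F;X,S)+\ord_FS_Y>0.$$
Outside $S_Y$ the stabilizers are trivial, since $\tilde\eta$ has $\bC^*$-weight $1$. There $Y$ is terminal by the hypothesis.
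\end{proof}

We call $\pi$ a \emph{good blowup} if $w$ is admissible, $\varphi_0$ is irreducible and $Y$ is terminal. It is then a divisorial contraction with discrepancy $1/r$. The finitely many singular points of $Y$ are called the \emph{successors} of $P$. We say that $P$ is \emph{resolvable} if it has a feasible resolution by good blowups. This is the case as soon as all successors under one good blowup are resolvable.

\subsection{Milnor numbers}
Let $C$ be a germ of a one-dimensional cycle. We write $C\cdot h$ for the sum of the orders of a function $h$ on the normalized branches of $C$, counted with their multiplicities.

Let $\psi\in\bC\{x,y,z,s\}$ have an isolated critical point at the origin, with $\psi(0)=0$ and Milnor number $\mu(\psi)$. The equations $\psi_x=\psi_y=\psi_z=0$ define a complete intersection curve. Write its cycle as $\Gamma+\Lambda$, where $\Lambda$ consists of the branches contained in $s=0$. We call $\Gamma$ the \emph{polar curve} of $\psi$ with respect to $s$. It is unaffected by coordinate changes that keep $s$. On each branch of $\Gamma$ we have $d\psi=\psi_s\,ds$, so $\psi_s$ and $\psi/s$ have the same order there. Therefore
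\begin{equation}\label{mu}
\mu(\psi)=\Gamma\cdot\psi_s+\Lambda\cdot\psi_s=\Gamma\cdot\psi-\Gamma\cdot s+\Lambda\cdot\psi_s.
\end{equation}
In our application $\Lambda$ appears when $E$ is singular along a curve. The next lemma bounds its contribution.

\begin{lem}\label{polar}
If none of $xs,ys,zs$ occurs in $\psi$, then $\mu(\psi)\le\Gamma\cdot\psi+\Gamma\cdot s$. In particular $\Gamma\ne0$.
\end{lem}

\begin{proof}
Make a general linear change of $x,y,z$. Then the surface $W=(\psi_x=\psi_y=0)$ has no component in $s=0$, and $z$ has the least order among the coordinates on every branch of $\Lambda$. By hypothesis $\psi_s|_{s=0}$ has order at least two, so
\begin{equation}\label{half}
\Lambda\cdot\psi_s\ge2\,\Lambda\cdot z.
\end{equation}

Let $T$ be the normalization of a component of $W$, and let $C\subset T$ be an irreducible curve on which $s=\psi_z=0$. It maps onto a branch of $\Lambda$, so $z$ and $\psi_s$ are nonconstant on $C$. At a general point of $C$, choose coordinates $(z,\tau)$ on $T$ with $s=\tau^m$. On $T$ we have $d\psi=\psi_z\,dz+\psi_s\,ds$. Since this form is closed,
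$$\frac{\partial(\psi_z)}{\partial\tau}=m\tau^{m-1}\frac{\partial(\psi_s)}{\partial z}.$$
Integrating from $\tau=0$, we see that $\psi_z/s$ restricts on $C$ to the nonzero function $d\psi_s/dz$. In particular $\psi_z$ and $s$ vanish to the same order along $C$. So on $T$ we can write
$$\Div(\psi_z)=\Lambda_T+\Gamma_T,\qquad\Div(s)=\Lambda_T+R,$$
where $\Lambda_T,\Gamma_T,R$ are effective and no two share a component.

We use Mumford's local intersection numbers on the normal surface $T$ (cf.\ \cite{Mu}). They are symmetric and bilinear, they are nonnegative on distinct curves, and on principal divisors they are given by orders of functions. Thus
$$\Gamma_T\cdot s\ \ge\ \Gamma_T\cdot\Lambda_T\ \ge\ (\Gamma_T-R)\cdot\Lambda_T
=\Lambda_T\cdot\frac{d\psi_s}{dz}=\Lambda_T\cdot\psi_s-\Lambda_T\cdot z.$$
Sum over the components of $W$ with their multiplicities. By \eqref{half},
$$\Gamma\cdot s\ \ge\ \Lambda\cdot\psi_s-\Lambda\cdot z\ \ge\ \tfrac12\,\Lambda\cdot\psi_s.$$
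The lemma now follows from \eqref{mu}.
\end{proof}

For $P\in X$ as in Theorem \ref{class}, put $\nu(P)=\mu(\varphi)/r$. This depends only on the germ.

\begin{prop}\label{drop}
Let $Q$ be a successor of $P$ under a good blowup of degree $d$, and assume that $Q$ is neither of class $\sA$ nor special. Suppose that a coordinate of weight $e\le d-1$ is nonzero at $Q$. Then $\nu(Q)\le\nu(P)$, and the inequality is strict if $e<d-1$.
\end{prop}

\begin{proof}
Name the coordinates $x_1,x_2,x_3,\xi$, with weights $w_1,w_2,w_3,e$. Let $\psi(x_1,x_2,x_3,s)$ be the slice $\xi=1$ at $Q$, let $\Gamma$ be its polar curve with respect to $s$, and let $r'=|H|$ be the index of $Q$.

The function $s$ is semi-invariant under $H$. By (Q), the quadratic part of $\psi$ is either a square, or a product of two independent linear forms neither of which is proportional to $s$. In both cases a linear change keeping $s$ removes its mixed terms in $s$. Lemma \ref{polar} gives $\Gamma\ne0$ and
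\begin{equation}\label{upper}
r'\nu(Q)\le\Gamma\cdot\psi+\Gamma\cdot s.
\end{equation}

Put $s=t^r$ and let $\Gamma'$ be the pullback of $\Gamma$. Consider the map
$$\sigma(x_1,x_2,x_3,t)=(t^{rw_1}x_1,\ t^{rw_2}x_2,\ t^{rw_3}x_3,\ t^{re}).$$
Off $t=0$ it is a local isomorphism, and its fibres are orbits of the group of $re$-th roots of unity. Near our representative of $Q$ it is therefore at most $r'$-to-one off $t=0$. Moreover
$$\varphi\circ\sigma=t^{rd}\psi,\qquad\varphi_{x_i}\circ\sigma=t^{r(d-w_i)}\psi_{x_i}.$$
Hence $\sigma_*\Gamma'\le r'\Gamma_P$, where $\Gamma_P$ is the polar curve of $\varphi$ with respect to $\xi$. On each branch of $\Gamma_P$ the functions $\varphi_\xi$ and $\varphi/\xi$ have the same order. By \eqref{mu} for $\varphi$,
$$r'\mu(\varphi)\ \ge\ \sigma_*\Gamma'\cdot\varphi_\xi=\Gamma'\cdot(t^{r(d-e)}\psi)=r\bigl(\Gamma\cdot\psi+(d-e)\,\Gamma\cdot s\bigr).$$
Divide by $r$ and subtract \eqref{upper}. We obtain
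$$r'\bigl(\nu(P)-\nu(Q)\bigr)\ge(d-e-1)\,\Gamma\cdot s,$$
and $\Gamma\cdot s>0$.
\end{proof}

\begin{cor}\label{induct}
Let $\mathcal C$ be a collection of singular terminal points, none of which is of class $\sA$ or special. Suppose that each $P\in\mathcal C$ has a good blowup for which every successor $Q$ satisfies one of the following:
\begin{enumerate}
\item $Q$ is resolvable;
\item $Q\in\mathcal C$, and some coordinate of weight $e\le d-1$ is nonzero at $Q$, with $e<d-1$ if $P$ is Gorenstein.
\end{enumerate}
Then every point of $\mathcal C$ is resolvable.
\end{cor}

\begin{proof}
Otherwise there is an infinite sequence $P_0,P_1,\dots$ in $\mathcal C$ in which each point is a successor of the previous one, as in (2). All indices are at most $4$, so the numbers $12\nu(P_n)$ are positive integers. By Proposition \ref{drop} they never increase, and they decrease after each Gorenstein point. Discarding finitely many terms, we may assume that no $P_n$ is Gorenstein.

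Let $S$ be an elephant of $P_0$, and let $Y$ be the first blowup. By Lemma \ref{crit}, $K_Y+S_Y$ is Cartier, so $P_1\in S_Y$. The pair $(Y,S_Y)$ is plt, so $S_Y$ is normal \cite[Proposition 5.51]{KM}. By adjunction $S_Y\to S$ is crepant, and it contracts the nonempty curve $S_Y\cap E$. Thus $S_Y$ is an elephant of $P_1$, and its minimal resolution has fewer exceptional curves than that of $S$. This cannot be repeated indefinitely.
\end{proof}

\section{resolution of $cA$ and $cA/r$ points}

\begin{thm}\label{A}
Every point of class $\sA$ is resolvable.
\end{thm}

\begin{proof}
Let $\varphi=xy+f(z,u^r)$, and let $d$ be the multiplicity of the plane curve $C=(f(z,t)=0)$. This curve is reduced. If $r=1$, then $d\ge2$. If $r>1$, then $t=0$ is not a component of $C$, because the action is free outside the origin. The weight $(\frac\alpha r,d-\frac\alpha r,1,\frac1r)$ is admissible of degree $d$, and
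$$\Phi=xy+s^{-d}f(sz,su^r).$$
The form $\varphi_0$ is irreducible. A slice can be singular only at the finitely many points of $E$ with $x=y=0$, and it is then of type $cA$. So the blowup is good by Lemma \ref{crit}.

If $f=z$, then $\Phi=xy+z$. The successors have $x\ne0$ or $y\ne0$, and they are quotient points of index at most $\max(\alpha,r-\alpha)<r$. By induction on $r$, quotient points are resolvable.

In general the successors with $(x,y)\ne0$ are quotient points. The points of $E$ with $x=y=0$ correspond to the points over the origin of the proper transform of $C$ under the ordinary blowup of the $(z,t)$-plane. The slices $u=1$ and $z=1$ show that they have the same form as $P$, with $C$ replaced by its proper transform. The index is $r$ on the proper transform of $t=0$, and $1$ elsewhere. Repeat the construction at those of these points which are singular. After finitely many blowups the transform of $C$ is smooth and, if $r>1$, disjoint from that of $t=0$. The corresponding points of the threefold are then smooth.
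\end{proof}

\section{resolution of $cD$, $cD/2$, $cAx/2$ and $cAx/4$ points}

\begin{lem}\label{normal}
A $cD$ or $cD/2$ point has an equation
$$x^2+zy^2+2yp(u)+f(z,u),\qquad\ord p\ge2,\quad\ord f\ge3,$$
with action $\frac1r(1,1,0,1)$.
\end{lem}

\begin{proof}
We first arrange that the cubic part $g_3$ of $g$ is $zy^2$ plus terms of degree at most one in $y$. If $r=1$, move a smooth point of the cubic $g_3=0$ to $(1:0:0)$, with tangent line $z=0$. If $r=2$, then $g_3=zq(y,u)+\lambda z^3$ with $q\ne0$, and a linear change of $y,u$ suffices.

A term $y^2m$ with $\deg m\ge2$ is removed by $z\mapsto z-m$. This creates only terms of higher degree, or of the same degree and lower degree in $y$. So we can remove all such terms up to any given degree. By equivariant finite determinacy we may then assume $g=zy^2+2yp(z,u)+f(z,u)$. Finally substitute $y\mapsto y-(p(z,u)-p(0,u))/z$.
\end{proof}

\begin{prop}\label{Dblow}
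A point $P$ of class $\sD$ has a good blowup such that every successor is either of class $\sA$, or of class $\sD$ with $(z,u)\ne0$. If $P$ is special, all successors are of class $\sA$. Otherwise $d-c\ge1$, and $d-c\ge2$ if $r=1$.
\end{prop}

\begin{proof}
We have
$$\varphi=x^2+\delta y^2+2yp(u)+f(z,u),$$
where either $\delta=z$ as in Lemma \ref{normal}, or $\delta=1$ and $p=0$. We start from the following admissible weight.
\begin{itemize}
\item If $\delta=z$, take $w=(1+\frac1r,\frac1r,1,\frac1r)$, of degree $d=1+\frac2r$.
\item If $\delta=1$, give $z,u$ the weights $\frac12,\frac1r$, put $d=w(f)$, and take $w=(\frac{d+1}2,\frac d2,\frac12,\frac1r)$. The required congruence holds after exchanging $x$ and $y$ if necessary. Here $d\ge\frac32$ unless $P$ is special.
\end{itemize}
In both cases $\varphi_0=\delta y^2+2yp_0+f_0$. Below, $\tilde p=\sum s^kp_k$ and $\tilde f=\sum s^kf_k$ denote the transforms of $p$ and $f$ for the weight in use, and $\Sigma\subset E$ is the set of points with singular slice. We adjust $w$ so that $\varphi_0$ is irreducible and $\Sigma$ is finite.

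\smallskip\noindent
{\bf Case 1.} $\varphi_0$ is irreducible.

We keep $w$, so that
$$\Phi=sx^2+\delta y^2+2y\tilde p+\tilde f.$$
At a point of $\Sigma$, the triple $(y,z,u)$ is a singular point of the reduced cone $\varphi_0=0$, and $\Phi_s=x^2+2yp_1+f_1=0$. Hence $(y,z,u)\ne0$ and $\Sigma$ is finite.

We claim that $\delta\ne0$ and $(z,u)\ne0$ on $\Sigma$. This is clear if $\delta=1$. If $\delta=z$, then $\varphi_0|_{z=0}=(\lambda y+\lambda'u)u^{r+1}$ is a nonzero polynomial. So a singular point with $z=0$ has $u=0$, and then $\partial\varphi_0/\partial z=y^2=0$, which is impossible.

\smallskip\noindent
{\bf Case 2.} $\varphi_0$ is reducible but has no nonconstant factor in $\bC[z,u]$.

Then $\varphi_0$ has a factor $y+m(z,u)$, which we take as the new $y$. The equation keeps its shape, except that now $p=p(z,u)$. We have $\varphi_0=y(\delta y+2p_0)$ with $p_0\ne0$. If $\delta=z$, then $z\nmid p_0$, and $p,f$ still have order at least two. Raise $w$ by $(0,1,0)$. Then
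$$\Phi=x^2+s\delta y^2+2y\tilde p+\tilde f.$$
The new $\varphi_0$ is irreducible, since $\varphi_0-x^2$ has degree one in $y$. On $\Sigma$ we have $x=p_0=0$ and $\delta y^2+2yp_1+f_1=0$. There are finitely many such points with $(z,u)\ne0$, and $\delta\ne0$ at all of them.

There remains the point $x=z=u=0$, with slice $y=1$. If $\delta=1$, this slice is smooth. If $\delta=z$, its quadratic part is $x^2+sz+q(z,u)$, of rank at least three, and the index is $rb=r+1\le3$.

\smallskip\noindent
{\bf Case 3.} $\delta=z$ and $z$ divides $\varphi_0$.

Consider the weights $(b+1,b,2,\frac1r)$, of degree $2b+2$. Such a weight is admissible exactly when $w(p)\ge b+2$ and $w(f)\ge2b+2$. This holds for $b=\frac1r$, because the starting weight can be raised by $(0,0,1)$. Since $p$ and $f$ are not both zero, there is a largest such $b$, and we take it. Then
$$\Phi=x^2+zy^2+2y\tilde p+\tilde f,$$
and $\varphi_0$ is irreducible because $zy^2+2yp_0+f_0$ is not a square.

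If $\Sigma$ were infinite, then $zy^2+2yp_0+f_0$ would have a repeated factor dividing $2yp_1+f_1$. It would thus equal $z(y+m)^2$, and $m=0$ because $p_0=zm$ depends only on $u$. This gives $p_0=f_0=f_1=0$, contrary to the maximality of $b$. So $\Sigma$ is finite. Also $(z,u)\ne0$ on $\Sigma$, since otherwise $\Phi_x=2x$ and $\Phi_z=y^2$ would both vanish.

\smallskip
In all three cases, consider a point of $\Sigma$ with $(z,u)\ne0$, and take the slice $u=1$ or $z=1$. One of the coefficients of $x^2$ and $y^2$ is a unit, and the other has order at most one. Move the point to the origin and complete a square. Up to exchanging $x$ and $y$, the slice becomes
$$x^2+\beta y^2+2yp'+f',\qquad\ord\beta\le1,$$
where $\beta,p',f'$ are functions of the other two coordinates. If its quadratic part has rank one, then its cubic part has degree exactly two in $y$. So the slice is $cA$ or $cD$ by (T1) and (T2).

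The extra point of Case 2 has a smooth or $cA$ slice, so the blowup is good by Lemma \ref{crit}. That point, if singular, is of class $\sA$ by (Q). The successors outside $\Sigma$ are quotient points. The remaining successors have $(z,u)\ne0$, a $cA$ or $cD$ cover, and index dividing $rc\in\{1,2,4\}$. So they are not of class $\sE$. The bounds on $d-c$ hold for the starting weight, and Cases 2 and 3 do not decrease $d-c$.

Finally let $P$ be special. The starting form $\varphi_0$ is $y^2+\lambda u^2$ with $\lambda\ne0$, so we are in Case 2 with $p_0$ a multiple of $u$. Every point of $\Sigma$ has $u=0$ and $z\ne0$, hence index at most $2$. The terms $x^2+2yp_0$ give its slice a quadratic part of rank at least three. It is of class $\sA$ by (Q).
\end{proof}

\begin{thm}\label{D}
Every point of class $\sD$ is resolvable.
\end{thm}

\begin{proof}
Special points are resolvable by Proposition \ref{Dblow} and Theorem \ref{A}. Since $z$ and $u$ have weight at most $c$, Corollary \ref{induct} applies to the other points of class $\sD$.
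\end{proof}

\section{resolution of $cE$, $cE/2$ and $cD/3$ points}

\subsection{Choice of the weight}
Let $P$ be of class $\sE$. If $r=1$, make a general linear change of $z,u$. If $r>1$, choose $z,u$ so that $z$ divides the leading form of $h$ and $u$ does not. Then $\varphi|_{u=0}$ defines a Du Val singularity. Its quotient $S=(u=0)\subset X$ is log terminal with $K_S$ Cartier, so $S$ is an elephant. The following weight is admissible and satisfies $d<6c$:
\begin{equation}\label{start}
\begin{array}{lll}
(2,2,1,1),& d=4,&\text{if }r=1;\\[2pt]
\frac1r(3,2,r+1,1),& d=6/r,&\text{if }r>1.
\end{array}
\end{equation}

We permit all equivariant coordinate changes composed of
$$x\mapsto x+l(z,u)y+m(z,u),\qquad y\mapsto y+m(z,u),\qquad z\mapsto z+m(u).$$
They preserve $S$ and the shape
$$\varphi=x^2+y^3+p_1xy+p_2y^2+p_3x+p_4y+p_6,\qquad p_k\in\bC\{z,u\}.$$
For an admissible weight, $i=2a-d$ and $j=3b-d$ are nonnegative integers, and $\Phi=s^ix^2+s^jy^3+\cdots$. Put $N=6c-d$. From $d=a+b+c-1$ we get
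$$N=6-3i-2j,\qquad a=3c-(3-2i-j),\qquad b=2c-(2-i-j).$$
If $N>0$, the possibilities are
$$\begin{array}{c|ccccc}
(i,j)&(0,0)&(0,1)&(0,2)&(1,0)&(1,1)\\ \hline
N&6&4&2&3&1
\end{array}$$
and in each of them $a\le3c$ and $b\le2c$. The Du Val equation $\varphi|_{u=0}$ contains a monomial of $(3,2,1)$-weight at most $5$. Hence $d\le5c$, that is, $c\le N$. In particular $d\le30$.

\smallskip
\emph{Among all permitted coordinates and all admissible weights with $N>0$, we fix a choice for which $d$ is maximal.}
\smallskip

The coordinate changes made below alter a coordinate only by terms of at least its own weight, so $w$ stays admissible. Raising $w$ by $v$ replaces $N$ by $N+6v_3-|v|$. Therefore:
\begin{itemize}
\item[(M)] $w$ cannot be raised by any $v\ne0$ with $|v|<N+6v_3$.
\end{itemize}
If $r>1$, then $6c>d\ge6/r$ by \eqref{start}, and so $c\ge1+\frac1r$. We also need a remark on two small weights.
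\begin{itemize}
\item[(S)] If $r=1$ and $w$ is $(3,2,1,1)$ or $(5,4,2,1)$, then none of $xy,y^2z,y^2u$ occurs in $\varphi$.
\end{itemize}
Indeed, admissibility shows that $\varphi|_{x=0}$ has order three and that its cubic part is divisible by $y^2$. Since $P$ is $cE$, (T1) forces the quadratic part of $\varphi$ to be $x^2$, and (T2) forces that cubic part to be $y^3$.

\subsection{The blowup is good}
We have $S_Y=(u=0)$ once $\varphi_0$ is irreducible. By Lemma \ref{crit}, we then need to examine only the chart $\psi(x,y,z,s)=\Phi|_{u=1}$ along $s=0$.

\begin{lem}\label{irr}
The form $\varphi_0$ is irreducible. If $(i,j)=(1,1)$, then $(\psi=0)$ is smooth.
\end{lem}

\begin{proof}
If $i=0$, then $\varphi_0$ is a monic quadratic in $x$. If it is reducible, it has a factor $x+ly+m$ with $l,m\in\bC[z,u]$. Taking this factor as $x$, we can raise $w$ by $(1,0,0)$, contrary to (M).

If $(i,j)=(1,0)$, then $\varphi_0$ is a monic cubic in $y$. If it is reducible, it has a factor $y+m$, and $m\in\bC[z,u]$ because $b<a$. Taking this factor as $y$, we can raise $w$ by $(0,1,0)$, contrary to (M).

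If $(i,j)=(1,1)$, then $c\le1$, so $r=1$ and $w=(3,2,1,1)$. By (S), $\varphi_0=xA+yB+C$ with $A,B,C\in\bC[z,u]$. Since $\varphi|_{u=0}$ has a monomial of weight at most $5$, $u$ does not divide $\varphi_0$. A factor $z-\lambda u$ would let us raise $w$ by $(0,0,1)$. So $A,B,C$ have no common factor. Hence $\varphi_0$ is irreducible and $\psi|_{s=0}$ defines a smooth surface.
\end{proof}

\begin{lem}\label{iso}
The singular points of $(\psi=0)$ are isolated.
\end{lem}

\begin{proof}
Suppose $i=1$. Then $\psi|_{s=0}=xA(y,z)+B(y,z)$ is irreducible. Its singular points lie over the finite set $A=B=0$ if $A\ne0$, and over the singular points of the curve $B=0$ if $A=0$. Since $\psi_s|_{s=0}$ is a monic quadratic in $x$, the assertion follows.

Suppose $i=0$. Complete the square, so that $\Phi=x^2+G_0+sG_1+\cdots$ with $G_n\in\bC[y,z,u]$. A curve of singular points gives an irreducible weighted homogeneous polynomial $k$, not proportional to $u$, with
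$$k^2\mid G_0,\qquad k\mid G_1.$$
Since $G_0\ne0$ has degree at most three in $y$, the degree of $k$ in $y$ is at most one.

If $k$ does not involve $y$, then $k=z-\lambda u^{rc}$ up to a constant. Taking $k$ as $z$, we can raise $w$ by $(1,0,1)$, contrary to (M).

If $k$ involves $y$ and $j\le1$, then $k$ divides $G_j$, which is monic in $y$. So we can take $k$ as $y$ and raise $w$ by $(1,1,0)$. This contradicts (M), as $N\ge4$.

If $k$ involves $y$ and $j=2$, then $G_0=mk^2$ with $m\in\bC[z,u]$. If $m$ were a constant times a power of $u$, the exponent $2r(a-w(k))$ would be even and $\varphi_0$ would be reducible. Thus $m$ involves $z$, and
$$6c-2=d=w(m)+2w(k)\ge c+2b=5c.$$
As $c\le N=2$, equality holds throughout. Hence $r=1$, $w=(5,4,2,1)$ and $y^2z\in\varphi$, contrary to (S).
\end{proof}

\begin{lem}\label{cdv}
Every singular point of $(\psi=0)$ is $cDV$.
\end{lem}

\begin{proof}
Adding multiples of $u^{ra},u^{rb},u^{rc}$ to $x,y,z$, we move the point to the origin of the chart. If $\psi$ had order at least three, we could raise $w$ by $(1,1,1)$. So, by (M) and (T1), we may assume that its quadratic part is $\ell^2\ne0$.

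\smallskip\noindent
{\bf Case 1.} $i=1$.

Here $j=0$ by Lemma \ref{irr}. The only term of $\psi$ divisible by $x^2$ is $sx^2$, so $\ell$ does not involve $x$. If $\ell$ is not proportional to $s$, the cubic part on $\ell=0$ has degree exactly two in $x$, and (T2) applies. Otherwise
$$\psi|_{z=0}=\lambda s^2+sx^2+y^3+\cdots,\qquad\lambda\ne0,$$
where the omitted terms have weight greater than $12$ for the weights $(3,4,6)$ of $(x,y,s)$. This is a Du Val point of type $E_6$.

\smallskip\noindent
{\bf Case 2.} $i=0$.

Complete the square in $x$ and, if $j=0$, the cube in $y$. Then $\psi=x^2+G(y,z,s)$ with $\ord G\ge3$, and $G-s^jy^3$ has degree at most two in $y$. If $\ord G\ge4$, we could raise $w$ by $(2,1,1)$. So, by (M) and (T2), we may assume that the cubic part of $G$ is $L^3$ for a linear form $L\ne0$.

If $j=0$, we may take $L=y$. By (M), $w$ cannot be raised by $(3,2,1)$. This says exactly that (T3) applies.

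If $j>0$, then $L$ is a form in $z,s$. For $j=1$, give $L$ weight $2$, and give weight $1$ to $y$ and to a complementary form in $z,s$. The term $sy^3$ then has weight at most $5$, so (T3) applies. For $j=2$, every monomial of $G$ of degree at least four lies in $(z,s)^2$, and so does $L^3$. Then $\psi$ is singular along the $y$-axis, contrary to Lemma \ref{iso}.
\end{proof}

\subsection{Resolution}

\begin{thm}\label{E}
Every point of class $\sE$ is resolvable.
\end{thm}

\begin{proof}
The chosen blowup is good by Lemmas \ref{crit}, \ref{irr}, \ref{iso} and \ref{cdv}. Successors of class $\sA$ or $\sD$ are resolvable. By Corollary \ref{induct}, it suffices to find, at each successor of class $\sE$, a nonzero coordinate of weight less than $d-1$.

Since $d-1=a+b+c-2$ and $\frac1r\le c$, all four coordinates have weight less than $d-1$ if any two of $a,b,c$ have sum greater than $2$. Recall that $a\ge d/2$ and $b\ge d/3$. If $r=1$, then $d\ge4$, so $a,b\ge2$ and $c\ge1$. If $r>1$ and $d\ge3$, then $a,c>1$ and $b\ge1$. In both cases we are done.

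There remains the case $r=3$, $d=2$. Here the original coordinates and the weight $\frac13(3,2,4,1)$ of \eqref{start} are already a maximal choice, and we use them. Then $\varphi_0|_{u=0}=x^2+y^3$. A point with $u=0$ and singular slice therefore has $x=y=0$ and index $4$, so it is not of class $\sE$. At the points with $u\ne0$ we use $w(u)=\frac13<d-1$.
\end{proof}

\begin{rem}
The $cDV$ type can become worse under a good blowup. For the $cE_7$ point $x^2+y^3+yz^3+z^4u+u^{17}$ and the weight $(6,4,3,1)$, the chart $u=1$ contains the $cE_8$ point $x^2+y^3+syz^3+sz^4+s^5$. The invariant $\nu$ decreases nevertheless.
\end{rem}

\begin{proof}[Proof of the Main Theorem]
A smooth point needs no blowup. By Theorem \ref{class}, a singular point is of class $\sA$, $\sD$ or $\sE$, and Theorems \ref{A}, \ref{D} and \ref{E} resolve it by good blowups.
\end{proof}

\end{document}
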